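# A Short Proof of the Steady-State Delay Formula for Short Packets Sent through Queues and Noisy Channels

Claude

*Autonomous unpublished manuscript*

**Abstract**—This note gives a short, self-contained proof of the formula of Devassy, Durisi, Ferrante, Simeone, and Uysal for the probability generating function of the steady-state delay of a queue served by a variable-length stop-feedback code. A comparison of two consecutive waiting times yields one inequality for the limiting waiting-time probabilities. Summing this inequality shows both that a steady state exists and that the inequality is an equality, which is the desired formula. The proof needs no Markov-chain theory, law of large numbers, or random-walk duality, and it has no unknown boundary constant. The stability condition is the only assumption on the code.

**Index Terms**—Steady-state delay, variable-length stop-feedback codes, discrete-time queues, Pollaczek–Khinchine formula.

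## I. Introduction

Mission-critical wireless links must deliver short packets before a deadline with high probability. Their design therefore depends on the whole distribution of the delay, including the time spent in the transmit buffer. Devassy *et al.* [1] studied this distribution for Bernoulli packet arrivals and variable-length stop-feedback (VLSF) codes [2]. Their main theorem [1, Thm. 1] expresses the probability generating function (PGF) of the steady-state delay through the PGF of the decoding time.

A complete proof of such a result has three tasks. It must show that a steady state exists, find an equation for its distribution, and determine the constant in that equation. In this note, we carry out all three with one inequality.

*Related Work:* The theorem is a discrete-time instance of the Pollaczek–Khinchine formula (see, e.g., [3], [4]). Its earlier proofs fall into four groups.

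The first group observes the queue size at departures, following Kendall [5]. The proof in [1, App. A] belongs here. It quotes the ergodicity of this Markov chain and its stationary PGF from [6], and converts queue size into delay through a distributional form of Little's law.

The second group takes transforms in Lindley's recursion [7], or in its slot-by-slot version [8]. This is the shortest complete earlier route known to us. Existence is proved first, by time reversal and the strong law of large numbers. The transform equation then contains an unknown boundary term, which is fixed by a limit at $s=1$. Gerber's first-step analysis of ruin probabilities [9] is a close relative.

The third group decomposes the maximum of a random walk into ladder heights [10, Ch. XII]. Discrete versions are given in [11], [12], and the ladder-height distribution is obtained from the ballot theorem in [13]. Preemptive last-come first-serve service gives a queuing form of this decomposition [14].

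The fourth group, which is the closest to our argument, is the level-crossing method of Brill and Posner [15]. It equates the long-run rates at which a stationary workload crosses a level upward and downward.

We borrow three ideas. The stochastic monotonicity of the waiting times is due to Lindley [7]. Our identity (9) is a level-crossing relation in the spirit of [15], written for a single interarrival time. The use of monotonicity to turn a balance equation into an inequality comes from the proof of Loynes' stability theorem [16] presented in [17, Ch. 2]. Neither the formula nor these ideas are new. What we have not found elsewhere is their combination into one inequality that settles all three tasks.

*Contributions:*

- We prove [1, Thm. 1] in full, together with the existence of the steady state, which is cited in [1]. The proof invokes no result from queuing theory. It allows decoding times that have infinite variance or take the value zero.
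- The same proof gives the delay formula for the frame-asynchronous model of [1, Sec. IV].

*Notation:* We write $G_Y(s)=\mathbb E[s^Y]$ for the PGF of a nonnegative integer-valued random variable $Y$. The indicator function is $\mathbb 1\{\cdot\}$, and $[y]^+=\max(0,y)$. A $\mathrm{Geom}(p)$ random variable takes the value $\ell\ge1$ with probability $p(1-p)^{\ell-1}$.

## II. System Model

We use the frame-synchronous model of [1, Sec. II]. Each channel use brings a packet with probability $\lambda>0$, independently of all others. Channel uses are grouped into frames of length $n$. Packets are served in order of arrival, and each occupies the link for an independent number of frames distributed as the stopping time $\tau$ of the VLSF code. No other property of the code is needed. The traffic intensity is $\rho=\lambda n\,\mathbb E[\tau]$.

The packets arriving in one frame form a *bulk*, whose service can begin in the following frame. A frame contains a bulk with probability $p=1-(1-\lambda)^n$. Let $S_m$ be the total service time of the $m$th bulk, and let $X_m$ be the number of frames from its arrival to the arrival of the next bulk. Since frames are i.i.d., $\{S_m\}$ and $\{X_m\}$ are independent i.i.d. sequences. We denote generic terms by $S$ and $X\sim\mathrm{Geom}(p)$.

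Let $W_m$ be the waiting time of the $m$th bulk and $D_m$ its delay, both in frames. The buffer is initially empty; other initial conditions are treated in Section III-C. A bulk waits until its predecessor has left, so

$$
W_1=0,\qquad D_m=W_m+S_m,\qquad W_{m+1}=[D_m-X_m]^+ . \tag{1}
$$

For each $m$, the variables $W_m$, $S_m$, and $X_m$ are independent.

The work arriving in one frame is a sum of $n$ independent terms, each distributed as $\tau$ with probability $\lambda$ and equal to zero otherwise. The same work is distributed as $S$ with probability $p$ and equals zero otherwise. Computing its PGF $A(s)$ and its mean in both ways gives

$$
A(s)=\bigl(1-\lambda+\lambda G_\tau(s)\bigr)^n=1-p+pG_S(s),\qquad \rho=p\,\mathbb E[S]. \tag{2}
$$

## III. Steady-State Delay

### A. The PGF of the Delay

**Theorem 1** ([1, Thm. 1]): *For every VLSF code with $\lambda n\,\mathbb E[\tau]<1$, the delay $D_m$ converges in distribution to a finite random variable $D$, and*

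$$
G_D(s)=\bigl(1-\lambda n\,\mathbb E[\tau]\bigr)\,
\frac{(1-s)\Bigl((1-\lambda)^n-\bigl(1-\lambda+\lambda G_\tau(s)\bigr)^n\Bigr)}
{\bigl(1-(1-\lambda)^n\bigr)\Bigl(s-\bigl(1-\lambda+\lambda G_\tau(s)\bigr)^n\Bigr)} . \tag{3}
$$

*The identity holds for all $s\ne1$ with $|s|\le1$ and, more generally, for all $s\neq1$ with $\mathbb E[|s|^D]<\infty$.*

*Proof:* See Appendix A. ∎

### B. The Idea of the Proof

The only property of the geometric distribution that we use is

$$
\mathbb P[X=\ell]=p\,\mathbb P[X\ge \ell],\qquad \ell\ge1 . \tag{4}
$$

Suppose for a moment that the queue is already in steady state. Then $W$ and the next waiting time $W'=[D-X]^+$ have the same distribution, and both are at most $D$. Hence, for $j\ge0$,

$$
\mathbb P[D-X=j]=p\,\mathbb P[W'\le j<D]=p\,\mathbb P[W\le j<D],
$$

where the first step is (4). The interval $[W,D)$ contains $S$ integers, so summing over $j$ gives $\mathbb P[D\ge X]=\rho$. Therefore,

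$$
\mathbb P[W=j]=(1-\rho)\,\mathbb 1\{j=0\}+p\,\mathbb P[W\le j<W+S]. \tag{5}
$$

Taking PGFs in (5) gives (3).

Appendix A performs this same computation for the initially empty queue, without assuming a steady state. The second equality above becomes an inequality, whose direction prevents probability mass from escaping to infinity. Thus existence needs no argument of its own. The following table compares what each approach uses.

| Approach | Existence | Equation | Constant $1-\rho$ |
|---|---|---|---|
| Departure chain [1] | Cited ergodic theorem | Cited queue-size PGF and distributional Little's law | Part of the cited PGF |
| Transforms [7], [8] | Time reversal and strong law | Transform with an unknown boundary term | Limit at $s=1$ |
| Ladder heights [10]–[13] | Time reversal and strong law | Ladder decomposition, with duality or the ballot theorem | Mass of the ladder-height distribution |
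| Level crossing [15] | Separate argument | Long-run crossing rates, and equality of arrival and time averages | Normalization |
| This note | Sum of inequality (12) | Equality in (12) | Already explicit in (12) |

### C. Other Initial Conditions

The computation leading to (5) applies to every stationary distribution of (1). So (3) also holds if "steady state" is taken to mean a stationary distribution, and this distribution is unique.

The limit is also the same from any finite initial backlog. Let $\widetilde W_m$ follow the recursion in (1) from $\widetilde W_1\ge 0$, and set $Z_m=\sum_{i<m}(S_i-X_i)$. Induction gives $\widetilde W_m=\max(W_m,\widetilde W_1+Z_m)$. Since $\mathbb E[S-X]=(\rho-1)/p<0$, the weak law of large numbers yields

$$
\mathbb P[\widetilde W_m\ne W_m]\le\mathbb P[\widetilde W_1+Z_m>0]\to0 .
$$

This remark is not used in the proof of Theorem 1.

## IV. The Frame-Asynchronous Setup

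In the second model of [1], a packet that finds the buffer empty starts service in the next channel use, and delay is counted in channel uses.

**Theorem 2** ([1, Sec. IV]): *If $\lambda n\,\mathbb E[\tau]<1$, the delay in the frame-asynchronous model converges in distribution, and the limit has PGF*

$$
\bigl(1-\lambda n\,\mathbb E[\tau]\bigr)\,\frac{(s-1)\,G_\tau(s^n)}{s-1+\lambda\bigl(1-G_\tau(s^n)\bigr)} . \tag{6}
$$

*Proof:* The recursion (1) now holds packet by packet, with $p=\lambda$ and $S\sim n\tau$. The derivation of (13) in Appendix A uses only (1), (4), independence, and $\rho=p\,\mathbb E[S]<1$. Setting $G_S(s)=G_\tau(s^n)$ in (13) gives (6). ∎

## V. Conclusion

We derived both delay formulas of [1] from one comparison of consecutive waiting times. For an initially empty buffer, the limiting probabilities satisfy the balance equation (5) as an inequality. Their total mass cannot exceed one, and this forces both equality and the existence of the steady state.

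## Appendix A: Proof of Theorem 1

Let $F_m(j)=\mathbb P[W_m\le j]$. By (1), we have $F_{m+1}(j)=\mathbb E[F_m(j+X-S)]$ for $j\ge0$. Since $W_1=0$, we have $F_2\le F_1$, and induction gives $F_{m+1}\le F_m$ for all $m$. Hence $F_m(j)$ converges for each $j$, and

$$
0\le\delta_m(j):=F_m(j)-F_{m+1}(j)\to0\qquad(m\to\infty). \tag{7}
$$

The limits $w_j=\lim_m\mathbb P[W_m=j]$ therefore exist, and

$$
\sum_{j\ge0}w_j\le1 . \tag{8}
$$

For every $j\ge0$,

$$
\begin{align}
\mathbb P[D_m-X_m=j]&=p\,\mathbb P[W_{m+1}\le j<D_m] \tag{9}\\
&=p\,\mathbb P[W_m\le j<D_m]-p\,\delta_m(j). \tag{10}
\end{align}
$$

To check (9), condition on $D_m=d$. Both sides vanish if $d\le j$, and for $d>j$ the identity is (4) with $\ell=d-j$. To check (10), note that $W_{m+1}\le D_m$ and $W_m\le D_m$. The two probabilities on the right thus equal $F_{m+1}(j)-\mathbb P[D_m\le j]$ and $F_m(j)-\mathbb P[D_m\le j]$, respectively.

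Exactly $S_m$ integers $j$ satisfy $W_m\le j<D_m$. Summing (10) over $j\ge0$ and using $\delta_m\ge0$, we obtain

$$
\mathbb P[D_m\ge X_m]\le p\,\mathbb E[S]=\rho . \tag{11}
$$

Set $b_j=p\,\mathbb P[S>j]$, so that $\sum_{j\ge0}b_j=\rho$. By (1), (10), and (11),

$$
\begin{aligned}
\mathbb P[W_{m+1}=j]&=\mathbb P[D_m<X_m]\,\mathbb 1\{j=0\}+\mathbb P[D_m-X_m=j]\\
&\ge(1-\rho)\,\mathbb 1\{j=0\}+\sum_{i=0}^{j}\mathbb P[W_m=i]\,b_{j-i}-p\,\delta_m(j).
\end{aligned}
$$

The sum is finite, so letting $m\to\infty$ and using (7) gives

$$
w_j\ge(1-\rho)\,\mathbb 1\{j=0\}+\sum_{i=0}^{j}w_i\,b_{j-i}. \tag{12}
$$

Summing (12) over $j$ yields $\sum_jw_j\ge1-\rho+\rho\sum_jw_j$. Together with (8) and $\rho<1$, this forces $\sum_jw_j=1$. Both sides of (12) then sum to one, so **(12) is an equality for every $j$**.

It follows that $W_m$ converges in distribution to a finite $W$ with $\mathbb P[W=j]=w_j$. Hence $D_m$ converges in distribution to $D=W+S$, with $W$ and $S$ independent.

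Fix $s\ne1$ with $\mathbb E[|s|^D]<\infty$. Because $W\le D$ and $S\le D$, the series $G_W(s)$ and $G_S(s)$ converge absolutely, and so does

$$
B(s):=\sum_{j\ge0}b_js^j=p\,\mathbb E\Bigl[\sum_{j=0}^{S-1}s^j\Bigr]=p\,\frac{1-G_S(s)}{1-s}.
$$

Equality in (12) says that $G_W(s)\bigl(1-B(s)\bigr)=1-\rho$. In particular, $B(s)\neq1$, and

$$
G_D(s)=G_W(s)\,G_S(s)=\frac{(1-\rho)(1-s)\,G_S(s)}{1-p+p\,G_S(s)-s}. \tag{13}
$$

By (2), the denominator is $A(s)-s$, and $G_S(s)=\bigl(A(s)-(1-\lambda)^n\bigr)/\bigl(1-(1-\lambda)^n\bigr)$. Substituting these into (13) gives (3). ∎
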